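\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}
\title{Ring epimorphisms from tame algebras via almost splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every infinite dimensional module over a tame algebra has arbitrarily large finite dimensional direct summands, once a submodule of uniformly bounded dimension is factored out. This gives control over ring epimorphisms starting in a tame algebra. Every non-zero epimorphic image carries a Sylvester rank function, and every epimorphism to a finite dimensional algebra is a finite composite of surjections and universal localisations. All three statements fail over strictly wild algebras. The proofs take place in the morphism category and use no classification of modules.
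\end{abstract}
\maketitle

\section{Introduction}
This article asks how far a ring epimorphism can be from a universal localisation, and studies the question for all tame algebras. Over a hereditary ring, the ring epimorphisms $A\to B$ with $\Tor_1^A(B,B)=0$ are precisely the universal localisations (see \cite{KS}). Marks and \v{S}\v{t}ov\'{\i}\v{c}ek obtained the same for representation finite algebras, and conjectured it for epimorphisms between arbitrary finite dimensional algebras (see \cite[\S4]{MS1}). Over a general ring, they showed that universal localisations are silting ring epimorphisms, and that the latter invert maps between \emph{countably} generated projective modules (see \cite[Theorems 6.6 and 6.7]{MS2}). The difficulty is thus to pass from a map between large projective modules to maps between finitely generated ones.

Our main result provides such a passage whenever $A$ is a tame algebra over an algebraically closed field. Any map between projective $A$-modules either is a direct sum of maps between finitely generated ones, or splits off arbitrarily large such maps after a perturbation of rank at most $20\dim A$ (see Theorem~\ref{main}). Consequently, every infinite dimensional module has arbitrarily large finite dimensional direct summands modulo submodules of dimension at most $20\dim A$ (see Corollary~\ref{modules}).

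\medskip

Tameness is a condition on finite dimensional modules, and the large modules over a tame algebra can be very complicated (see \cite{R1}). Over any artin algebra, Ringel showed that a module which is not of finite type has arbitrarily large indecomposable submodules and factor modules of finite length (see \cite{R2}). The point here is to find one piece which is nearly both. The closest earlier work is Elek's theory of amenable representation type (see \cite{El2}). Finite dimensional modules are close to direct sums of small ones over string algebras by Elek, and over tame hereditary, tame concealed and clannish algebras by Eckert (see \cite{Ec1,Ec2}). Those proofs depend on the known structure of the modules. For ring epimorphisms we need a statement about each individual large module, over every tame algebra.

There are three applications. Every non-zero epimorphic image of a tame algebra, of any dimension, has a Sylvester rank function (see Theorem~\ref{rank}). The finite dimensional modules over a proper silting ring epimorphism are semistable for a common non-zero weight (see Corollary~\ref{silting}). Finally, every ring epimorphism from a tame algebra to a finite dimensional algebra is a finite composite of surjections and universal localisations (see Theorem~\ref{factorisation}). No condition on $\Tor_1$ is needed for this, but even when $\Tor_1$ vanishes a single localisation need not suffice (see Example~\ref{gentle}). We do not obtain a classification of the infinite dimensional epimorphic images. In particular, we leave open whether they all satisfy a polynomial identity.

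\medskip

Our first tool is the classical reduction of matrix problems, in the form used by Drozd, Crawley-Boevey, Belitskii and Sergeichuk (see \cite{D,CB,Se}). On a large object this process need not terminate, but it then produces larger and larger finite pieces. The key step is Lemma~\ref{four}. It says that all possible ways of attaching such a piece to other objects involve at most four of its relations, since a fifth would reproduce the five subspace problem.

\medskip

Section~\ref{notation} fixes notation. The reduction process is set up in Section~\ref{reduction}, and the main result is proved in Section~\ref{splitting}. Section~\ref{epis} contains the applications to ring epimorphisms and ends with counterexamples.

\section{Notation}\label{notation}
Let $A$ be a finite dimensional algebra over an algebraically closed field $k$, and put $a=\dim A$. Modules are left modules. Dimensions, ranks and unadorned tensor products are taken over $k$. The algebra $A$ is \textbf{tame} if, for each $d$, there are finitely many $A$-$k[x]$-bimodules $M_i$, free of finite rank over $k[x]$, such that every indecomposable module of dimension $d$ has the form $M_i/M_i(x-\lambda)$. If $A$ is tame and $A\to B$ is a ring epimorphism with $B$ finite dimensional, then $B$ is tame. This follows from Drozd's dichotomy (see \cite{D,CB}), because restriction is exact and fully faithful.

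A \textbf{presentation} $X$ is a map $\sigma\colon P\to Q$ between arbitrary projective modules. It is \textbf{finite} if its size $|X|=\dim P+\dim Q$ is finite. Given a second presentation $X'=(\sigma'\colon P'\to Q')$, we put
\[ C^0(X,X')=\Hom_A(P,P')\times\Hom_A(Q,Q'),\qquad C^1(X,X')=\Hom_A(P,Q'), \]
with differential $d(u,v)=\sigma'u-v\sigma$. The kernel of $d$ consists of the morphisms $X\to X'$ in the morphism category. For $g=(u,v)$ and $\gamma$ of degree one we write $g\gamma=v\gamma$ and $\gamma g=\gamma u$, so that $d(gh)=(dg)h+g(dh)$. For $\gamma\in C^1(X,X)$, the presentation $\sigma+\gamma$ is denoted by $X+\gamma$. The differential for the pair $X+\gamma$, $X'+\gamma'$ is $g\mapsto dg+\gamma'g-g\gamma$. An element of $C^1$ is \textbf{elementary} if it factors through an indecomposable projective module. It then has rank at most $a$.

\section{Reduction in the morphism category}\label{reduction}
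We use tameness through the following parameter count.

\begin{lemma}\label{parameters}
Let $A$ be tame, $X=(\sigma\colon P\to Q)$ a finite presentation and $H\subseteq C^1(X,X)$ a subspace. Suppose that $H\cap dC^0(X+\gamma,X+\gamma)$ has codimension at least $e$ in $H$ for every $\gamma\in H$. Then $e\le\dim Q$.
\end{lemma}

\begin{proof}
The group $\Aut P\times\Aut Q$ acts on $\Hom_A(P,Q)$. The stabiliser of $X+\gamma$ is open in its endomorphism algebra, so the tangent space to the orbit is $dC^0(X+\gamma,X+\gamma)$. Hence every orbit meets $\sigma+H$ in dimension at most $\dim H-e$.

By tameness, the modules of dimension at most $\dim Q$ occur in finitely many algebraic families $(M_c)$, each with at most $\dim Q$ parameters. The set of pairs $(\gamma,c)$ with $\Coker(\sigma+\gamma)\cong M_c$ is constructible and projects onto $H$. Two maps $P\to Q$ with isomorphic cokernels lie in the same orbit, so the fibre over any $c$ has dimension at most $\dim H-e$. Thus $\dim H\le\dim Q+\dim H-e$.
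\end{proof}

\subsection{Frames}
Let $X_1,\dots,X_r$ be non-zero finite presentations, with direct sum $X$ and projections $e_i\in C^0(X,X)$. For a tuple $V=(V_1,\dots,V_r)$ of vector spaces of any dimension, put $X\otimes V=\bigoplus X_i\otimes V_i$. If a subspace $N$ of $C^0(X,X)$ or $C^1(X,X)$ is stable under multiplication by the $e_i$ on both sides, we put
\[ N(V,V')=\bigoplus_{i,j}e_iNe_j\otimes\Hom_k(V_j,V'_i). \]
This is a space of maps of the same degree from $X\otimes V$ to $X\otimes V'$.

\begin{definition}
A \textbf{frame} with \textbf{vertices} $X_1,\dots,X_r$ consists of
\begin{itemize}
\item a subalgebra $\Lambda=ke_1\oplus\dots\oplus ke_r\oplus\rad\Lambda$ of $C^0(X,X)$;
\item a $\Lambda$-subbimodule $L\subseteq C^1(X,X)$ with $d\Lambda\subseteq L$;
\item a composition series $L=L_0\supset L_1\supset\dots\supset 0$ of bimodules, each factor being spanned by an elementary map in some $e_iLe_j$.
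\end{itemize}
A presentation $Z=X\otimes V+\ell$ with $\ell\in L(V,V)$ is called \textbf{framed}. For framed $Z,Z'$ we write $\Lambda(Z,Z')$ and $L_t(Z,Z')$ in place of $\Lambda(V,V')$ and $L_t(V,V')$, and we require:
\begin{enumerate}
\item[(F)] if $g\in C^0(Z,Z')$ and $dg\in L(Z,Z')$, then $g\in\Lambda(Z,Z')$.
\end{enumerate}
\end{definition}

We also put
\[ \Lambda_t(Z,Z')=\{g\in\Lambda(Z,Z')\mid dg\in L_t(Z,Z')\}. \]
These spaces are closed under composition, and they do not change if $Z$ or $Z'$ is altered by an element of $L_t$. Reduction modulo $\rad\Lambda$ assigns to $g\in\Lambda(Z,Z')$ its \textbf{scalar part}, a tuple of linear maps $V_i\to V_i'$. As $\rad\Lambda$ is nilpotent, $g$ is invertible if and only if its scalar part is. If $u\in\Lambda(Z,Z)$ is invertible, then $Z^u=Z+u^{-1}du$ is framed and $u\colon Z^u\to Z$ is an isomorphism of presentations.

There is an initial frame. Its vertices are $P\to0$ and $0\to P$, where $P$ runs through the indecomposable projectives, and it has $\Lambda=C^0(X,X)$ and $L=C^1(X,X)$. Every presentation is isomorphic to one framed in it.

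\subsection{The reduction step}\label{step}
Let $Z=X\otimes V+\ell$ be framed. After discarding vertices, we may assume that all $V_i$ are non-zero. Suppose that $L\ne0$, let $c\in e_iLe_j$ be the elementary map spanning $L/L_1$, and write $\ell\equiv c\otimes\alpha$ modulo $L_1$. We view $(V,\alpha)$ as a representation of the quiver with vertices $1,\dots,r$ and a single arrow $j\to i$.

If $d\Lambda\not\subseteq L_1$, choose $\xi\in e_i(\rad\Lambda)e_j$ with $d\xi\equiv c$. Replacing $Z$ by $Z^{1-\xi\otimes\alpha}$, we obtain $\alpha=0$. If $d\Lambda\subseteq L_1$, then $\Lambda_1(Z,Z')$ consists of the elements of $\Lambda(Z,Z')$ whose scalar part is a morphism of quiver representations. In the latter case, we say that $Z$ has a \textbf{transcendental loop} if $i=j$ and no non-zero polynomial annihilates $\alpha$.

If there is no transcendental loop, then $(V,\alpha)$ is a direct sum of copies of finitely many pairwise non-isomorphic finite dimensional indecomposable representations $(V^b,\alpha^b)$. Put $Y_b=X\otimes V^b+c\otimes\alpha^b$ and $Y=\bigoplus Y_b$. Up to isomorphism, $Z=\bigoplus Y_b\otimes W_b+\ell'$ with $\ell'$ in $L_1$.

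We claim that $\Lambda'=\Lambda_1(Y,Y)$ and $L'=L_1(Y,Y)$ form a frame with vertices $Y_b$. The description of $\Lambda_1$ above shows that $\Lambda'/\rad\Lambda'$ is spanned by the projections onto the $Y_b$. The bimodule $L'$ is filtered by the $L_s(Y,Y)$, with factors $c'\otimes\Hom_k(V^Y_{j'},V^Y_{i'})$, where $c'$ is elementary and $V^Y=\bigoplus V^b$. The algebra $\Lambda'$ acts on these factors through scalar parts. Composition series of $V^Y_{i'}$ and $V^Y_{j'}$ over $\Lambda'$ therefore give a composition series of $L'$. Its factors are spanned by maps $c'\otimes\beta$ with $\beta$ of rank one, and these are elementary. Finally, let $g$ be a map between presentations framed over $Y$ with $dg$ in $L'$. By (F) for the old frame, $g$ lies in $\Lambda$. Modulo $L_1$ the differential does not depend on the summands $\ell'$, so $g$ lies in $\Lambda'$. This proves the claim, and $Z$ is framed in the new frame.

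\begin{proposition}\label{outcome}
Let $\omega$ be a presentation which is not a direct sum of finite ones, and let $N\ge1$. After replacing $\omega$ by an isomorphic presentation and adding a map of rank at most $2a$, we obtain a presentation
\[ Z=(Y\otimes W\oplus Z'')+\ell \]
with the following properties, for some frame and some $t\in\{0,1\}$.
\begin{enumerate}
\item $Y$ and $Z''$ are framed, $W\ne0$ and $\ell$ lies in $L_t$.
\item $Y$ is finite, $|Y|\ge N$, and $\Gamma=\Lambda_t(Y,Y)$ is a local algebra.
\item $\Lambda_t(Z'',Y)\,\Lambda_t(Y,Z'')\subseteq\rad\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the reduction step to $\omega$ repeatedly, starting from the initial frame. By assumption we never reach $L=0$. If a vertex $X_j$ of size at least $N$ appears, take $t=0$, $Y=X_j$, $W=V_j$, and let $Z''$ collect the other vertices.

Suppose next that a transcendental loop $\alpha$ appears on $V_j$. There is $v\in V_j$ such that $v,\alpha v,\dots,\alpha^{N-1}v$ are independent. Let $U$ be their span, and choose a functional $\varphi$ with $\varphi(\alpha^sv)=0$ for $s<N-1$ and $\varphi(\alpha^{N-1}v)=1$. The matrix $(\varphi(\alpha^{s+s'}v))_{0\le s,s'<N}$ is invertible, so $V_j=U\oplus U'$, where $U'=\bigcap_{s<N}\ker\varphi\alpha^s$. Each of $U$ and $U'$ has a subspace of codimension at most one which $\alpha$ maps back into it. After a change of $\alpha$ of rank at most two, the $k[x]$-module $V_j$ therefore has a direct summand $J=k[x]/(x^N)$. This changes the presentation by a map of rank at most $2a$. Direct sums of copies of $J$ are pure-injective, so Zorn's lemma gives $V_j=(J\otimes W)\oplus V''$, where $W\ne0$ and $V''$ has no summand $J$. Now take $t=1$ and $Y=X_j\otimes J+c\otimes x$. Conditions (2) and (3) follow from the description of $\Lambda_1$ in \S\ref{step}.

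It remains to exclude an infinite process in which all vertices have size less than $N$. For each frame, consider the finitely many $v\in\mathbb N^r$ with $|X\otimes k^v|\le2N$, and put $n(v)=\dim L(k^v,k^v)$. Such a vector $v'$ for the next frame determines a vector $v$ of the same size for the present one, and $n(v')=n(v)-v_iv_j$. If $v_iv_j=0$, then at most one $v'$ gives rise to $v$, because only simple quiver representations can contribute. The sum of the $i$th and $j$th unit vectors has $v_iv_j\neq0$. So each step removes at least one member of the finite multiset $\{n(v)\}$, and replaces each removed member by finitely many smaller natural numbers. This cannot happen infinitely often.
\end{proof}

\section{Almost splitting}\label{splitting}
In this section $A$ is tame. We prove the following result.

\begin{theorem}\label{main}
Let $\omega\colon P\to Q$ be a presentation which is not a direct sum of finite ones. For every $N$ there is an idempotent $p=(p_P,p_Q)\in C^0(\omega,\omega)$ such that
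\[ N\le\dim p_PP+\dim p_QQ<\infty\qquad\text{and}\qquad \rk(\omega p_P-p_Q\omega)\le20a. \]
In particular, a map which differs from $\omega$ by a map of rank at most $20a$ has a finite direct summand of size at least $N$.
\end{theorem}

The last sentence follows from the first. Indeed, $\omega'=p\omega p+(1-p)\omega(1-p)$ has the direct summand $p\omega p$, and $\omega-\omega'=(1-2p)\,dp$.

Fix a frame, an index $t$, and a finite framed presentation $Y$ such that $\Gamma=\Lambda_t(Y,Y)$ is local. Then $M=L_t(Y,X)$ is a $\Lambda$-$\Gamma$-bimodule. As in \S\ref{step}, it has a composition series $M=M_0\supset M_1\supset\dots\supset0$ in which $M_{s-1}/M_s$ is spanned by an elementary map $\gamma_s$ lying in some $e_iM$. For a left $\Lambda$-submodule $R\subseteq M$ and a framed $Z$ with underlying spaces $V_i$, put $R(Z)=\bigoplus e_iR\otimes V_i$. Thus $M(Z)=L_t(Y,Z)$.

\begin{lemma}\label{four}
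There is a left $\Lambda$-submodule $R\subseteq M$, generated by at most four of the $\gamma_s$, such that every framed presentation $Z$, finite or not, satisfies
\[ L_t(Y,Z)=R(Z)+d\Lambda_t(Y,Z). \]
\end{lemma}

\begin{proof}
The equality is equivalent to the inclusion $M(Z)\subseteq R(Z)+d\Lambda(Y,Z)$. We first treat finite $Z$. Put $R_0=0$. If $R_{l-1}$ does not yet have the required property, let $s_l$ be the least index such that
\[ M(Z_l)\not\subseteq R_{l-1}(Z_l)+M_{s_l}(Z_l)+d\Lambda(Y,Z_l) \]
for some finite framed $Z_l$, and put $R_l=R_{l-1}+\Lambda\gamma_{s_l}$. Minimality gives $s_1<s_2<\cdots$. It also gives an element $\delta_l=\gamma_{s_l}\otimes z_l\in M(Z_l)$ and a functional $\varphi_l$ on $L(Y,Z_l)$ such that $\varphi_l(\delta_l)=1$ and $\varphi_l$ vanishes on the right hand side above.

Suppose that $s_1,\dots,s_5$ exist. Let $U=k^{2n}$ and $W=k^n$. For $\alpha=(\alpha_1,\dots,\alpha_5)\in\Hom_k(U,W)^5$ consider the framed presentation
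\[ T(\alpha)=\Big(Y\otimes U\oplus\bigoplus_{l=1}^5Z_l\otimes W\Big)+\delta(\alpha),\qquad\delta(\alpha)=\sum_{l=1}^5\delta_l\otimes\alpha_l. \]
The maps $\delta(\alpha)$ form a space $H$ of dimension $10n^2$. Assume that $\delta(\alpha')$ is the differential of some $\xi\in C^0(T(\alpha),T(\alpha))$. By (F), $\xi$ lies in $\Lambda$. Write it in blocks $\xi_{lm}$, with index $0$ for $Y\otimes U$, and let $d$ be the differential for $T(0)$. The block $(0,0)$ of the equation reads $d\xi_{00}=\sum_m\xi_{0m}(\delta_m\otimes\alpha_m)$. This lies in $L_t$, so $\xi_{00}\in\Gamma\otimes\End_k U$. The block $(l,0)$ reads
\[ \delta_l\otimes\alpha_l'=d\xi_{l0}+(\delta_l\otimes\alpha_l)\xi_{00}-\sum_{m=1}^5\xi_{lm}(\delta_m\otimes\alpha_m). \]
Apply $\varphi_l\otimes1$. It kills $d\xi_{l0}$. It kills the terms with $m<l$, which lie in $R_{l-1}(Z_l)$, and those with $m>l$, which lie in $M_{s_l}(Z_l)$. It also kills the contribution of $\rad\Gamma$ to the middle term. We are left with
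\[ \alpha_l'=\alpha_l\beta_0-\beta_l\alpha_l, \]
where $\beta_l\in\End_k W$, and $\beta_0\in\End_k U$ is the residue of $\xi_{00}$ and is independent of $l$. Such $\alpha'$ lie in a space of dimension at most $4n^2+5n^2$. Lemma~\ref{parameters} now gives $n^2\le|T(0)|$. This is absurd for large $n$, as $|T(0)|$ is linear in $n$. So the construction ends with some $R=R_l$, $l\le4$.

Now let $Z=X\otimes V+\ell$ be arbitrary, and suppose that a functional $\varphi$ on $L(Y,Z)=\bigoplus e_iL(Y,X)\otimes V_i$ kills $R(Z)+d\Lambda(Y,Z)$ but not $M(Z)$. Since $L(Y,X)$ is finite dimensional, there are finite dimensional subspaces $V_i'\subseteq V_i$, with inclusion $\iota$ and a retraction $\pi$, such that $\varphi=\varphi\circ\pi$. Put $Z'=X\otimes V'+\pi\ell\iota$. For $g\in\Lambda(Y,Z')$ we have $dg=\pi\,d(\iota g)$. Hence $\varphi$ kills $R(Z')+d\Lambda(Y,Z')$ but not $M(Z')$, contrary to the finite case.
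\end{proof}

The lemma has a dual. There is a right $\Lambda$-submodule $R'\subseteq L_t(X,Y)$, generated by at most four elementary maps, such that
\begin{equation}\label{dual}
L_t(Z,Y)=\bigoplus_j\Hom_k(V_j,R'e_j)+d\Lambda_t(Z,Y)
\end{equation}
for all framed $Z$. For finite $Z$, reverse the direction of the maps $\delta_l$ and $\alpha_l$ in the proof. For general $Z$, all spaces in \eqref{dual} are duals of finite direct sums of the $V_j$, and all maps involved are transposes. A failure of \eqref{dual} is therefore witnessed by a functional which only involves evaluation at finitely many vectors of $V$, and we pass to $Z'$ as before. Both statements persist with $Y\otimes W$ in place of $Y$, for any vector space $W$. To see this, apply $\Hom_k(W,-)$ to the first, and apply $\Hom_k(-,W)$ to the preduals in the second.

\begin{proposition}\label{lifting}
Let $Z$ and $Y$ be as in Proposition~\ref{outcome}. There are $g\in\Lambda(Y,Z)$ and $h\in\Lambda(Z,Y)$ such that $hg$ is invertible and both $dg$ and $dh$ have rank at most $4a$.
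\end{proposition}

\begin{proof}
Let $\iota\colon Y\otimes W\to Z$ and $\pi\colon Z\to Y\otimes W$ be the inclusion and the projection. Both lie in $\Lambda_t$. Put
\[ J=\{\xi\in\Lambda_t(Y\otimes W,Z)\mid\pi\xi\in\rad\Gamma\otimes\End_k W\}. \]
Every element of $\Lambda_t(Y\otimes W,Z)$ has the form $\iota\beta+\xi$ with $\beta\in\End_k W$ and $\xi\in J$. For a left submodule $R''\subseteq M$ write $[R'']=\Hom_k(W,R''(Z))$, and let $R$ be as in Lemma~\ref{four}. Initially $d\iota\in[M_0]$. We show that if $d\iota\in[R+M_{s-1}]$, then we can achieve $d\iota\in[R+M_s]$ by replacing $Z$ with $Z^u$, where $u=1+\xi\pi$ and $\xi\in J$. Such a $u$ is invertible, and $Z^u$ agrees with $Z$ modulo $L_t$.

Write $d\iota=\rho+\nu$ with $\rho\in[R]$ and $\nu\in[M_{s-1}]$. Let $d^\circ$ be the differential for maps from $Y\otimes W$ to the framed presentation $Z^\circ=Z-\nu\pi$. Then $d^\circ\iota=\rho$. By Lemma~\ref{four} for $Z^\circ$, there are $\beta\in\End_k W$ and $\xi\in J$ with $\nu+d^\circ(\iota\beta+\xi)\in[R]$. Since $d^\circ(\iota\beta)=\rho\beta\in[R]$, we get $\nu+d^\circ\xi\in[R]$. Moreover, $d\xi-d^\circ\xi=\nu\pi\xi$ lies in $[M_s]$, because $M_{s-1}\rad\Gamma\subseteq M_s$. Hence
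\[ d(u\iota)=d(\iota+\xi)\in[R+M_s]. \]
The differential of $\iota$ as a map into $Z^u$ is $u^{-1}d(u\iota)$, which lies in the same space. This completes the step.

The set $\iota+J$ is stable under left multiplication by the elements $u$. Composing the isomorphisms, we thus obtain $\xi\in J$ with $d(\iota+\xi)\in[R]$ for the original $Z$. The dual argument, using \eqref{dual}, gives $\eta\in\Lambda_t(Z,Y\otimes W)$ with $\eta\iota\in\rad\Gamma\otimes\End_k W$ and $d(\pi+\eta)\in\bigoplus_j R'e_j\otimes\Hom_k(V_j,W)$.

Choose $w\in W$ and $w^*\in W^*$ with $w^*(w)=1$, and put $g=(\iota+\xi)w$ and $h=w^*(\pi+\eta)$. Each of $dg$ and $dh$ is a sum of at most four elementary maps. Modulo $\rad\Gamma$ we have $hg\equiv1+w^*\eta(1-\iota\pi)\xi w$. The last term factors through $Z''$, so it lies in $\rad\Gamma$ by Proposition~\ref{outcome}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
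Take $Z$, $Y$, $g$ and $h$ as above, and put $p=g(hg)^{-1}h$. This is an idempotent whose image has dimension $|Y|\ge N$. By the Leibniz rule, its differential with respect to $Z$ has rank at most $4a+8a+4a$. Since $Z$ and $\omega$ differ by a map of rank at most $2a$, passing to $\omega$ adds at most $4a$.
\end{proof}

\begin{corollary}\label{modules}
Let $M$ be an infinite dimensional module over a tame algebra $A$. For every $N$ there is a submodule $M'\subseteq M$ with $\dim M'\le20\dim A$ such that $M/M'$ has a direct summand of finite dimension at least $N$.
\end{corollary}

\begin{proof}
Let $\omega\colon P\to Q$ be a minimal projective presentation of $M$. If $\omega$ is a direct sum of finite presentations, take $M'=0$. Otherwise let $p$ be as in Theorem~\ref{main}, and put
\[ K=p_Q(\im\omega)\oplus(1-p_Q)(\im\omega). \]
Then $\im\omega\subseteq K\subseteq\im\omega+\im dp$, so $M'=K/\im\omega$ has dimension at most $20a$. The module $M/M'=Q/K$ has the direct summand $p_QQ/p_Q(\im\omega)$. As $\im\omega\subseteq\rad Q$, this summand has dimension at least $\dim p_QQ/a$. As $\ker\omega\subseteq\rad P$, we also have
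\[ \dim p_PP/a\le\rk(\omega p_P)\le\dim p_QQ+20a. \]
So the summand becomes arbitrarily large with $p$.
\end{proof}

\section{Ring epimorphisms and universal localisations}\label{epis}

\subsection{Arbitrary ring epimorphisms}
If $f\colon A\to B$ is a ring epimorphism, then $B\otimes_AB\cong B$. Hence an element of a $B$-bimodule which commutes with $f(A)$ commutes with $B$. In particular, $B$ is a $k$-algebra. A \textbf{Sylvester rank function} on $B$ is a non-negative real function $\rho$ on matrices over $B$ satisfying $\rho(0)=0$, $\rho(1)=1$,
\[ \rho(xy)\le\min(\rho(x),\rho(y)),\qquad \rho\begin{pmatrix}x&z\\0&y\end{pmatrix}\ge\rho\begin{pmatrix}x&0\\0&y\end{pmatrix}=\rho(x)+\rho(y). \]

\begin{theorem}\label{rank}
Let $A$ be tame and let $A\to B$ be a ring epimorphism with $B\ne0$.
\begin{enumerate}
\item Every infinite dimensional $B$-module has $k$-linear idempotent endomorphisms $\pi_n$ of finite rank tending to infinity such that, for each $b\in B$, the rank of $b\pi_n-\pi_nb$ is bounded independently of $n$.
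\item The ring $B$ has a Sylvester rank function. In particular, there is no surjective $B$-linear map $B^m\to B^{m+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M$ be the module. Corollary~\ref{modules} gives vector space decompositions $M=M'_n\oplus U_n\oplus U_n'$ with $n\le\dim U_n<\infty$, where $M_n'$ is an $A$-submodule of dimension at most $20a$ and $U_n\oplus U_n'$ induces a decomposition of the $A$-module $M/M_n'$. Let $\pi_n$ be the projection onto $U_n$. Its commutator with any element of $A$ has image in $M_n'$. Consider the ring $\prod_n\End_k M$ modulo the ideal of sequences of bounded rank. It is a $B$-bimodule in which the class of $(\pi_n)$ commutes with $A$. This class therefore commutes with $B$.

(2) This is clear if $B$ is finite dimensional. Otherwise apply (1) to the module $B$. The maps $b\mapsto\pi_nb\pi_n\in\End_k U_n$ are linear, unital, and multiplicative up to errors of bounded rank. Apply them entrywise to a matrix $x$, and let $\rho(x)$ be the limit of $\rk(\pi_nx\pi_n)/\dim U_n$ along a non-principal ultrafilter. The axioms follow from those for ranks over $k$.
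\end{proof}

The passage from almost finite dimensional representations to the rank condition in (2) is as in \cite{El1}.

\subsection{Silting ring epimorphisms}
A \textbf{weight} is an additive real function $\theta$ on finite dimensional modules. Following \cite{K}, a module $M$ is \textbf{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\le0$ for all submodules $M'$. A finite presentation $\sigma\colon P\to Q$ has the weight $[\sigma]=\dim\Hom_A(Q,-)-\dim\Hom_A(P,-)$. We use the following result of Fei and of Asai and Iyama (see \cite{F} and \cite[Theorem 1.5]{AI}). If $\theta$ is integral and $M$ is $\theta$-semistable, then there is a finite presentation $\sigma$, whose weight is a positive multiple of $\theta$, such that $\Hom_A(\sigma,M)$ is bijective.

\begin{proposition}\label{finite type}
Let $A$ be tame and let $\omega$ be a non-invertible presentation such that $\Hom_A(\omega,E)$ is surjective for each simple quotient $E$ of $\Coker\omega$. Let $\mathcal X$ be the class of finite dimensional modules $M$ for which $\Hom_A(\omega,M)$ is bijective.
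\begin{enumerate}
\item There is a weight $\theta\ne0$ such that every module in $\mathcal X$ is $\theta$-semistable.
\item For each $M\in\mathcal X$ there is a finite presentation $\sigma$ with $[\sigma]\neq0$ such that $\Hom_A(\sigma,M)$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Removing an invertible summand, we may assume that $\omega\colon P\to Q$ has image in $\rad Q$. Then $\Hom_A(\omega,E)=0$ for simple $E$. By the hypothesis, $P$ and $Q$ have no indecomposable summand in common. If $\omega$ has a non-zero finite summand $\sigma$, then $\sigma$ and $\theta=[\sigma]$ have the required properties.

Otherwise Theorem~\ref{main} gives maps $\omega_n$ with $\rk(\omega-\omega_n)\le20a$ and finite summands $\sigma_n$ of $\omega_n$ with $|\sigma_n|\to\infty$. Let $M\in\mathcal X$. The map $\Hom_A(\omega-\omega_n,M)$ has rank at most $C=20a\dim M$. Hence the kernel and cokernel of $\Hom_A(\omega_n,M)$, and so those of $\Hom_A(\sigma_n,M)$, have dimension at most $C$. It follows that $[\sigma_n](M)\ge-C$, and that $[\sigma_n](M')\le C$ for all submodules $M'\subseteq M$. As the two terms of $\sigma_n$ have no common summand, $\sum_E|[\sigma_n](E)|\ge|\sigma_n|/a$, where $E$ runs through the simple modules. Any accumulation point of the bounded sequence $[\sigma_n]/|\sigma_n|$ therefore satisfies (1).

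The weights for which a given $M$ is semistable form a rational polyhedral cone. By (1) this cone contains a non-zero integral weight, and (2) follows from the result quoted above.
\end{proof}

A silting ring epimorphism $A\to B$ is one for which the $B$-modules are exactly the $A$-modules $M$ with $\Hom_A(\omega,M)$ bijective, where $\omega$ is the presentation of a partial silting module (see \cite{AMV,MS2}). The map $\Hom_A(\omega,-)$ is then surjective on all quotients of $\Coker\omega$, so the proposition applies. We write $A_\sigma$ for the universal localisation of $A$ at $\sigma$ (see \cite[Theorem 4.1]{Sch}).

\begin{corollary}\label{silting}
Let $A$ be tame and let $A\to B$ be a silting ring epimorphism which is not an isomorphism. Then all finite dimensional $B$-modules are semistable for a common non-zero weight, and each of them is a module over $A_\sigma$ for some non-invertible finite presentation $\sigma$. \qed
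\end{corollary}

\subsection{Finite dimensional ring epimorphisms}
A \textbf{semibrick} is a set of finite dimensional modules, each with endomorphism ring $k$, with no non-zero maps between distinct members. The next lemma holds for every finite dimensional algebra. Its proof is an iteration of Bongartz's universal extension.

\begin{lemma}\label{semibrick}
Let $\mathcal S$ be a finite semibrick which is not the set of all simple modules. Then there is a presentation $\omega$, satisfying the hypotheses on $\omega$ in Proposition~\ref{finite type}, such that $\Hom_A(\omega,S)$ is bijective for all $S\in\mathcal S$.
\end{lemma}

\begin{proof}
Write $H^0(\sigma,M)$ and $H^1(\sigma,M)$ for the kernel and cokernel of $\Hom_A(\sigma,M)$. For $S\in\mathcal S$, apply the inverse Nakayama functor to an injective copresentation of $S$. This gives a finite presentation $\nu_S$ with $H^1(\nu_S,M)\cong\Hom_A(M,S)^*$, naturally in finite dimensional modules $M$.

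Start with $\sigma_0=(0\to A)$, and suppose that $\sigma_n$ has cokernel $T$. For each $S$, lift a basis of $H^1(\nu_S,T)$ to $C^1(\nu_S,\sigma_n)$. These lifts define a degreewise split extension $0\to\sigma_n\to\sigma_{n+1}\to\nu\to0$, where $\nu$ is a direct sum of copies of the $\nu_S$. Since $\mathcal S$ is a semibrick, the connecting map
\[ \Hom_A(T,S)=H^0(\sigma_n,S)\longrightarrow H^1(\nu,S) \]
is evaluation against the chosen basis of $\Hom_A(T,S)^*$. It is therefore bijective. By induction, $H^1(\sigma_n,S)=0$ for all $n$, and the maps $H^0(\sigma_{n+1},S)\to H^0(\sigma_n,S)$ vanish. Let $\omega$ be the union of the $\sigma_n$. For finite dimensional $M$ we have $H^i(\omega,M)=\varprojlim H^i(\sigma_n,M)$. Hence $\Hom_A(\omega,S)$ is bijective.

Now let $E$ be a simple module with $\Hom_A(E,S)=0$ for all $S\in\mathcal S$. Then $H^1(\nu_S,E)=0$. So $H^1(\omega,E)=0$, and $H^0(\omega,E)$ maps onto $H^0(\sigma_0,E)=E$. This applies to each simple quotient of $\Coker\omega$, since $H^0(\omega,S)=0$. It also shows that $\omega$ is not invertible, provided that such an $E$ exists. If none did, every simple module would embed in a member of $\mathcal S$. Each $S\in\mathcal S$ would then map through a simple quotient into a member of $\mathcal S$, and would thus be simple. So $\mathcal S$ would be the set of all simple modules.
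\end{proof}

\begin{theorem}\label{factorisation}
Let $A$ be tame and let $f\colon A\to B$ be a ring epimorphism with $B$ finite dimensional. There are subalgebras
\[ f(A)=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_r=B \]
and finite presentations $\sigma_i$ over $A_i$ such that each inclusion $A_i\subsetneq A_{i+1}$ is the universal localisation $A_i\to(A_i)_{\sigma_i}$ followed by a surjection.
\end{theorem}

\begin{proof}
Suppose that $A_i\ne B$ has been constructed. It is an epimorphic image of $A$, so it is tame, and $A_i\to B$ is a ring epimorphism. The simple $B$-modules thus form a semibrick $\mathcal S$ over $A_i$. We have $(B/A_i)\otimes_{A_i}B=0$, and hence $(B/A_i)\otimes_{A_i}S=0$ for $S\in\mathcal S$. Since $B/A_i\ne0$, Nakayama's lemma shows that $\mathcal S$ is not the set of all simple $A_i$-modules.

By Lemma~\ref{semibrick} and Proposition~\ref{finite type}(2), there is a non-invertible finite presentation $\sigma_i$ over $A_i$ such that $\Hom_{A_i}(\sigma_i,S)$ is bijective for all $S\in\mathcal S$. Then $B\otimes_{A_i}\sigma_i$ is invertible modulo the radical of $B$, and so it is invertible. The inclusion $A_i\to B$ therefore extends to $(A_i)_{\sigma_i}$. Let $A_{i+1}$ be the image of this extension. It is strictly larger than $A_i$, because $\sigma_i$ becomes invertible over it. As $B$ is finite dimensional, the process reaches $B$.
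\end{proof}

\subsection{Counterexamples}
The first example shows that one localisation is not always enough in Theorem~\ref{factorisation}, even if $\Tor_1^A(B,B)=0$.

\begin{example}\label{gentle}
Let $A$ be given by arrows $\alpha,\beta\colon1\to2$ and $\gamma\colon2\to1$, with relations $\gamma\beta=0=\alpha\gamma$, where paths are composed from right to left. It is a string algebra, hence tame (see \cite{BR}). The module $V=Ae_1/k\beta$ has the basis
\[ v_0,\qquad v_1=\alpha v_0,\qquad v_2=\gamma v_1,\qquad v_3=\beta v_2. \]
Applying $\Hom_A(-,V)$ to $0\to k\beta\to Ae_1\to V\to0$ gives $\End_A V=k$ and $\Ext^1_A(V,V)=0$. So $f\colon A\to B=\End_k V$ is a ring epimorphism, and $\Tor_1^A(B,B)=0$ by \cite[Theorem 4.8]{Sch}.

The submodule $V'=kv_2+kv_3$ has half the dimension vector of $V$. If $\sigma$ is finite and $\Hom_A(\sigma,V)$ is bijective, then $[\sigma](V')=0$ and $\Hom_A(\sigma,V')$ is injective, hence bijective. As $V'$ is not a $B$-module, $f$ is not a universal localisation. The factorisation of Theorem~\ref{factorisation} can be taken to have two steps. Inverting $\alpha+\beta$ produces the subalgebra of $B$ consisting of $2\times2$ matrices over the triangular $2\times2$ matrices. Inverting the remaining arrow of that algebra produces $B$.
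\end{example}

Finally, some restriction on $A$ is necessary. We call $A$ \textbf{strictly wild} if it has a ring epimorphism to a matrix ring $M_m(k\langle x,y\rangle)$.

\begin{proposition}\label{wild}
If $A$ is strictly wild, then the conclusions of Corollary~\ref{modules}, Theorem~\ref{rank}(2) and Theorem~\ref{factorisation} all fail for $A$.
\end{proposition}

\begin{proof}
The universal localisation of $k\langle x,y\rangle$ at the matrix $(x\ \,y)$ is the Leavitt algebra, a non-zero ring $R$ with $R\cong R^2$ as modules. So $M_m(R)$ is an epimorphic image of $A$ with no Sylvester rank function. By the proof of Theorem~\ref{rank}, the $A$-module $M_m(R)$ violates Corollary~\ref{modules}.

Let $K$ be the path algebra of the quiver with three arrows $x_1,x_2,x_3\colon1\to2$. A sufficiently large matrix ring over $K$ is generated by two elements. Hence $A$ has an epimorphic image $C$ which is Morita equivalent to $K$. Consider the representations $U$ and $V$ of dimension vectors $(1,1)$ and $(1,2)$ in which $(x_1,x_2,x_3)$ acts as $(1,0,0)$ and as $\big(0,\binom10,\binom01\big)$, respectively. They form a semibrick whose direct sum is faithful. Viewing them as $C$-modules, we get a ring epimorphism $C\to B=\End_k U\times\End_k V$ which is injective and not surjective.

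If $B$ inverts a finite presentation $\sigma$ over $C$, then $[\sigma]$ vanishes on $U$ and $V$, so $[\sigma]=0$. Thus the two terms of $\sigma$ are isomorphic. Since $C\subseteq B$, the map $\sigma$ is injective, and hence invertible. It follows that if a ring homomorphism to $B$ has image in $C$, then so does any extension of it to a universal localisation. Therefore $A\to B$ is not a composite of surjections and universal localisations.
\end{proof}

Our arguments do not decide these three statements for algebras which are wild but not strictly wild.

\end{document}
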